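\documentclass[11pt, a4paper, twoside]{amsart}

\usepackage{amsthm, amsmath, amssymb, times}

\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}

\def\R{{\mathbb R}}
\def\E{{\mathbb E}}
\def\p{\partial}
\def\Id{{\rm Id}}
\def\tv{d_{\rm TV}}
\newcommand{\norm}[1]{\left\|#1\right\|}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\dist}{dist}

\title[Quasi-invariant measures on Banach spaces]{Existence of quasi-invariant measures on Banach spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
A classical problem in infinite-dimensional measure theory is to decide which subspaces of a Banach space can leave a probability measure quasi-invariant. In a Hilbert space the answer is given by the theorem of Xia, and Gaussian measures provide all possible examples. Its known extensions rely on a necessary condition involving absolutely summing operators and cover only special classes of spaces.

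We give an answer for every separable Banach space. For an arbitrary probability measure we construct a convex (log-concave) measure whose reproducing kernel Hilbert space contains all non-singular translations of the given measure, and which obeys the Cameron--Martin alternative. Combined with recent finite-dimensional results on log-concave measures, this shows that a subspace admits a quasi-invariant measure if and only if it lies in the reproducing kernel Hilbert space of a symmetric convex measure.

Moreover, we prove that Gaussian measures suffice if and only if the space has finite cotype. The proof rests on a Cram\'er--Rao inequality for Banach space norms. Two examples are discussed: spaces containing cubes, where Gaussian measures fail, and the trace class, where the summing criterion fails.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Analysis in infinite dimensions has to do without Lebesgue measure. No probability measure on an infinite-dimensional Banach space $X$ keeps its null sets under all translations \cite{Sudakov}, and one has to settle for quasi-invariance along a proper subspace. The model case is a Gaussian measure, which is equivalent to its translate by a vector of the Cameron--Martin space and singular to all other translates.

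How large can such a subspace be? Can a non-Gaussian measure tolerate a family of translations that no Gaussian measure tolerates?

For Hilbert spaces these questions are settled by the theorem of Xia \cite{Xia}. A Hilbert subspace of a Hilbert space admits a quasi-invariant measure exactly when the inclusion is a Hilbert--Schmidt operator, and then the measure can be taken Gaussian. For a Banach subspace of a Banach space, Takahashi showed that the adjoint of the inclusion must be absolutely summing, and he asked for which classes of spaces this condition is also sufficient \cite{Takahashi}. Xia and Takahashi gave positive answers when $X$ is a Hilbert space and for certain sequence spaces. For Hilbert subspaces of a space of type 2, sufficiency follows from the description of Gaussian measures in \cite{LTC}. Further necessary conditions, in terms of the kernel of a measure, were developed in \cite{Chevet,Yamasaki}. Relations between quasi-invariance and smoothness, and the geometry of the corresponding subspaces, were studied by Bogachev \cite{Boga85,Boga88}; see \cite[Chapters 5 and 6]{Boga10} for an account.

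The common feature of the necessary conditions above is that they test the measure against linear functionals. This is enough only if the size of a random vector can be read from its one-dimensional marginals, which is not the case in a general Banach space. To our knowledge, no necessary and sufficient condition has been available in general, nor even for the class of spaces of cotype 2.

In this paper we solve the existence problem in every separable Banach space. Our first result, Theorem \ref{thm:convex}, starts from an arbitrary probability measure $\mu$, which may be very far from smooth. It produces a convex measure $\nu$ on the same space that is equivalent to its translates by the vectors of its reproducing kernel Hilbert space and singular to all others. This Hilbert space contains every vector $h$ such that $\mu$ and its translate by $h$ are not mutually singular. Moreover, $\nu$ has square integrable logarithmic derivatives in all these directions. Thus non-singularity, quasi-invariance and differentiability lead to the same existence problem. Theorem \ref{thm:criterion} then identifies its solutions as the subsets of reproducing kernel Hilbert spaces of symmetric convex measures.

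Our second main result, Theorem \ref{thm:cotype}, determines the exact range of the Gaussian answer: Gaussian measures account for all non-singular translations if and only if $X$ has finite cotype. No assumption of type, lattice structure or approximation property is needed. The underlying estimate is a Cram\'er--Rao inequality (Theorem \ref{thm:CR}). It says that, under finite cotype, the mean norm of any random vector controls the mean norm of the Gaussian vector whose covariance is the inverse of its Fisher information.

Let us mention the closest finite-dimensional work. Guo, Fang and Lu \cite{GFL} construct densities with small variation in all directions by dualizing to a weighted eigenvalue problem, and we use a duality of the same kind in Proposition \ref{prop:ground}. Brazitikos \cite{Braz} shows that an isotropic log-concave vector dominates, in convex order, a vector with bounded Fisher information. His input is already log-concave, whereas our main task is to reach log-concavity and finite Fisher information from an arbitrary measure. We use his theorem and the solution of the Kannan--Lov\'asz--Simonovits conjecture \cite{BKL} for one implication in Theorem \ref{thm:criterion}. All other results below are independent of these two preprints.

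Section \ref{sec:prelim} collects the definitions and the known results that we need. In Section \ref{sec:finite} we pass, in finite dimensions, from overlaps of translates to log-concave densities with bounded Fisher information. The convex measure is constructed in Section \ref{sec:convex}, and spaces of finite cotype are treated in Section \ref{sec:cotype}. Sections \ref{sec:cubes} and \ref{sec:trace} contain the two examples.

\section{Preliminaries}
\label{sec:prelim}

Throughout, $X\neq\{0\}$ is a real separable Banach space, and a measure is a Borel probability measure unless stated otherwise. We write $\mu_h(\mathcal A)=\mu(\mathcal A-h)$ and
\[
\tv(\mu,\nu)=\sup_{\mathcal A}|\mu(\mathcal A)-\nu(\mathcal A)|=1-(\mu\wedge\nu)(X).
\]
This distance does not increase when the same Markov kernel, for instance a convolution, is applied to both measures. Notation introduced for measures is also used for random vectors, where it refers to their laws.

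\begin{definition}
The sets of non-singular translations and of quasi-invariance of $\mu$ are
\begin{align*}
S(\mu)&=\{h\in X \;|\; \mu_h \text{ and } \mu \text{ are not mutually singular}\},\\
Q(\mu)&=\{h\in X \;|\; \mu_{th} \text{ is equivalent to } \mu \text{ for all } t\in\R\}.
\end{align*}
A set $L\subset X$ is called admissible if $L\subset Q(\mu)$ for some measure $\mu$ on $X$.
\end{definition}

By a test function we mean $f=\phi(\ell_1,\dots,\ell_n)$, where $\ell_i\in X^*$ and $\phi$ is smooth and bounded together with all its derivatives. The measure $\mu$ is Fomin differentiable along $h$ if there is $\beta_h\in L^1(\mu)$, the logarithmic derivative, such that
\begin{equation}
\label{eq:ibp}
\int_X \p_h f\,d\mu=-\int_X f\beta_h\,d\mu
\end{equation}
for all test functions $f$; see \cite[Chapter 3]{Boga10}.

\begin{definition}
The Fisher information $I_\mu(h)\in[0,\infty]$ is the least constant such that
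\[
\Big(\int_X\p_hf\,d\mu\Big)^2\le I_\mu(h)\int_X f^2\,d\mu
\]
for all test functions $f$. We set $H(\mu)=\{h\in X\;|\;I_\mu(h)<\infty\}$.
\end{definition}

By the Riesz theorem, $h\in H(\mu)$ if and only if $\beta_h$ exists and lies in $L^2(\mu)$, and then $I_\mu(h)=\int\beta_h^2\,d\mu$. In particular, $H(\mu)$ is a linear space and $I_\mu$ is a quadratic form on it. If $\mu$ lives on a closed subspace containing $h$, then by the Hahn--Banach theorem $I_\mu(h)$ can be computed in that subspace. In $\R^n$ it is standard that $H(\mu)=\R^n$ if and only if $\mu$ has a density $\rho$ with $\sqrt\rho\in W^{1,2}(\R^n)$, and in that case
\[
I_\mu(h)=\int\frac{(\p_h\rho)^2}{\rho}\,dx=4\int(\p_h\sqrt\rho)^2\,dx.
\]

\begin{definition}
Let $\int\norm{x}^2d\mu<\infty$. The reproducing kernel Hilbert space of $\mu$ is $R(\mu)=\{h\in X\;|\;|h|_\mu<\infty\}$, where
\[
|h|_\mu=\sup\Big\{\ell(h)\;\Big|\;\ell\in X^*,\ \int_X\ell^2d\mu\le1\Big\}.
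\]
\end{definition}

The map $g\mapsto\Sigma_\mu g=\int g(x)\,x\,\mu(dx)$ is an isometry from the closure of $X^*$ in $L^2(\mu)$ onto $R(\mu)$. Hence $R(\mu)$ is a separable Hilbert space, it is continuously embedded in $X$, and $\Sigma_\mu X^*$ is dense in it.

\begin{lemma}
\label{lem:basic}
The following claims hold.
\begin{itemize}
\item[(i)] We have $I_{\mu*\sigma}\le I_\mu$ for any measure $\sigma$, and $I_{aZ}=a^{-2}I_Z$ for any random vector $Z$ and $a>0$.
\item[(ii)] If $\mu_n\to\mu$ weakly and $h_n\to h$ in $X$, then $I_\mu(h)\le\liminf_n I_{\mu_n}(h_n)$.
\item[(iii)] If $\mu$ is Fomin differentiable along $h$, then $\tv(\mu,\mu_h)\le\frac12\norm{\beta_h}_{L^1(\mu)}$. Moreover, \eqref{eq:ibp} holds for every bounded Borel function $f$ such that the functions $t\mapsto f(x+th)$ are continuously differentiable and $\p_hf$ is bounded.
\item[(iv)] If $\int\norm{x}^2d\mu<\infty$, then $|h|_\mu^2\le I_\mu(h)$ for all $h$, and $S(\mu)\subset R(\mu)$.
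\end{itemize}
\end{lemma}

\begin{proof}
Claims (i) and (ii) are immediate from the definition. For a test function $f$ we have
\[
\int_X\big(f(x+th)-f(x)\big)\,\mu(dx)=-\int_0^t\int_Xf(x+sh)\beta_h(x)\,\mu(dx)\,ds.
\]
Test functions determine finite signed measures, so this identity extends to all bounded Borel functions. Taking $t=1$ gives the first part of (iii), and differentiating at $t=0$ gives the second.

Smooth truncations of $\ell\in X^*$, used as test functions, give $\ell(h)^2\le I_\mu(h)\int\ell^2d\mu$. Finally, if $h\notin R(\mu)$, there are $\ell_j\in X^*$ with $\ell_j(h)=1$ and $\int\ell_j^2d\mu\le2^{-j}$. Then $\ell_j\to0$ almost surely for $\mu$, while $\ell_j\to1$ almost surely for $\mu_h$.
\end{proof}

By (iii), $I_\mu(h)=0$ would make $\mu$ invariant under translation by $h$. Hence $I_\mu(h)>0$ for $h\ne0$.

\begin{example}
\label{ex:gauss}
If $\gamma$ is a centered Gaussian measure, then $R(\gamma)$ is its Cameron--Martin space, and \cite[Section 2.4]{Boga98}
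\[
S(\gamma)=Q(\gamma)=H(\gamma)=R(\gamma),\qquad I_\gamma(h)=|h|_\gamma^2 .
\]
\end{example}

A measure $\nu$ is convex if $\nu(t\mathcal A+(1-t)\mathcal B)\ge\nu(\mathcal A)^t\nu(\mathcal B)^{1-t}$ for all compact sets $\mathcal A,\mathcal B$ and all $t\in(0,1)$. We use the following results of Borell \cite{Borell}. Gaussian measures and measures with a log-concave density on a finite-dimensional subspace are convex. Convexity is preserved by linear images, convolutions and weak limits. A convex measure has finite moments, and
\begin{equation}
\label{eq:borell}
\Big(\int_X\norm{x}^4d\nu\Big)^{1/4}\le C\int_X\norm{x}\,d\nu
\end{equation}
with a universal constant $C$. Random vectors with a convex law are called log-concave.

The space $X$ has cotype $q\in[2,\infty)$ with constant $C_q\ge1$ if
\[
\Big(\sum_j\norm{x_j}^q\Big)^{1/q}\le C_q\,\E\Big\|\sum_j\varepsilon_jx_j\Big\|
\]
for all finite families $x_j\in X$, where $\varepsilon_j$ are independent random signs. It has finite cotype if this holds for some $q$.

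Below, $g_i$ are independent standard Gaussian variables, and $G,G',G_j$ are standard Gaussian vectors in $\R^n$, independent of each other and of the other given data. The Euclidean norm is $|\cdot|$, and $\preceq$ is the usual order of symmetric matrices. We record three known facts.
\begin{itemize}
\item[(G1)] If $\Gamma_1,\Gamma_2$ are centered Gaussian vectors in $X$ with $\E\ell(\Gamma_1)^2\le\E\ell(\Gamma_2)^2$ for all $\ell\in X^*$, then $\E\norm{\Gamma_1}\le\E\norm{\Gamma_2}$ \cite[Section 3.3]{Boga98}.
\item[(G2)] For any norm on $\R^n$ and any smooth Lipschitz map $T:\R^n\to\R^n$ we have Pisier's inequality \cite[Theorem 2.2]{Pisier}
\[
\E\norm{T(G)-\E T(G)}\le\frac\pi2\,\E\norm{DT(G)G'}.
\]
\item[(G3)] If $X$ contains no copy of $c_0$, in particular if it has finite cotype, and if $\sup_k\E\|\sum_{i\le k}g_ix_i\|<\infty$, then $\sum_ig_ix_i$ converges almost surely. This is the theorem of Hoffmann-J\o rgensen and Kwapie\'n \cite[Theorem 9.29]{LT}.
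\end{itemize}

\section{From Overlaps to Fisher Information}
\label{sec:finite}

In this section $\norm{\cdot}$ is an arbitrary norm on $\R^n$. It is essential that no constant depends on this norm or on $n$.

Our first aim is to replace a vector that is almost invariant under finitely many translations by a vector that is differentiable along them. Convolution with a smooth law does this, but it increases the norm. The idea is to convolve with a nearly optimal solution of the problem itself. The gain in Fisher information then outweighs the loss in norm.

\begin{proposition}
\label{prop:smooth}
Let $Z$ be a random vector in $\R^n$ with $\E\norm Z\le a$, where $a>0$. Let $F\subset\R^n$ be a finite set such that $\tv(Z,Z+h)\le10^{-5}$ for all $h\in F$. Then there is a random vector $W$ such that
\[
\E\norm W\le a,\qquad H(W)=\R^n\qquad\text{and}\qquad I_W(h)\le1\quad\text{for all }h\in F.
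\]
\end{proposition}

\begin{proof}
Let $\mathcal W$ be the class of integrable vectors with the last two properties, and let $\Lambda=\inf_{W\in\mathcal W}\E\norm W$. Large multiples of $G$ belong to $\mathcal W$, so $\Lambda<\infty$.

Fix $W\in\mathcal W$ and $\delta>0$, and put $r=100$. Let $u$ be the density of $r(W+\delta G)$, let $\sigma$ be the law of $Z$, and let $Y$ have the density $p=\sigma*u*u$. Both $u$ and $p$ are convolutions of a measure with a Gaussian density. Hence they are positive and smooth, and all their derivatives are bounded and integrable.

Fix $h\in F$ and denote $\p_h$ by a prime. By Lemma \ref{lem:basic}(i) we have $\int u'^2/u\le r^{-2}$. Since $p''=\sigma*u'*u'$, the Cauchy--Schwarz inequality gives
\[
(p'')^2\le p\cdot\Big(\sigma*\frac{u'^2}{u}*\frac{u'^2}{u}\Big).
\]
Consequently,
\begin{equation}
\label{eq:second}
\int\frac{(p'')^2}{p}\le r^{-4}\qquad\text{and}\qquad\int|p''|\le r^{-2}.
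\end{equation}
By Taylor's formula, $p'(x)=p(x+h)-p(x)-\int_0^1(1-t)p''(x+th)\,dt$. As $\tv(Y,Y+h)\le10^{-5}$, we obtain
\begin{equation}
\label{eq:first}
\int|p'|\le2\cdot10^{-5}+\tfrac12r^{-2}\le r^{-2}.
\end{equation}

Next we use an integration by parts from \cite{LionsToscani}. For $\eta>0$ the integral of the derivative of $p'^3/(p+\eta)^2$ vanishes, so that
\[
\int\frac{p'^4}{(p+\eta)^3}=\frac32\int\frac{p'^2p''}{(p+\eta)^2}
\le\frac32\Big(\int\frac{p'^4}{(p+\eta)^3}\Big)^{1/2}\Big(\int\frac{(p'')^2}{p}\Big)^{1/2}.
\]
The left-hand side is finite. Letting $\eta\to0$ and using \eqref{eq:second}, we find $\int p'^4/p^3\le\frac94r^{-4}$. H\"older's inequality and \eqref{eq:first} now yield
\[
I_Y(h)=\int\frac{p'^2}p\le\Big(\int|p'|\Big)^{2/3}\Big(\int\frac{p'^4}{p^3}\Big)^{1/3}
\le\Big(\frac94\Big)^{1/3}r^{-8/3}\le\frac1{400^2}.
\]
Therefore $Y/400\in\mathcal W$, and
\[
\Lambda\le\frac{\E\norm Y}{400}\le\frac a{400}+\frac12\,\E\norm{W+\delta G}.
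\]
Let $\delta\to0$ and take the infimum over $W$. We get $\Lambda\le a/200<a$, which proves the claim.
\end{proof}

The second step makes the law log-concave. At the same time it brings the Cram\'er--Rao inequality of Lemma \ref{lem:basic}(iv) within a constant factor of equality.

\begin{proposition}
\label{prop:ground}
Let $W$ be a random vector in $\R^n$ with $H(W)=\R^n$ and $\E\norm W\le a$. Then there is a random vector $V$ with an even log-concave density such that
\[
\E\norm V\le5a,\qquad I_V(h)\le4I_W(h)\qquad\text{and}\qquad I_V(h)\le8|h|_V^2
\]
for all $h\in\R^n$.
\end{proposition}

\begin{proof}
After a linear change of variables we may assume that $I_W(h)=|h|^2$.

We first reduce the second moments. Put
\[
Y=W+G,\qquad m(Y)=\E[W\,|\,Y],\qquad W_0=W-m(Y).
\]
Then $\E\norm{W_0}\le2a$. Since $W_0=\E[G\,|\,Y]-G$, we have $\E\langle W_0,h\rangle^2\le|h|^2$. The pair $(W,Y)$ has the density $\rho(w)\varphi(y-w)$, where $\rho$ is the density of $W$ and $\varphi$ that of $G$. Integration by parts in $w$ for fixed $y$ gives
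\[
\E\,\p_hf(W_0)=-\E\big[f(W_0)\big(\beta_h(W)+\langle G,h\rangle\big)\big]
\]
for every test function $f$. Hence $I_{W_0}(h)\le2|h|^2$.

Let $\mathcal D$ be the set of all $\psi\in W^{1,2}(\R^n)$ with $\psi\ge0$, $\int\psi^2=1$ and $\int|x|^2\psi^2<\infty$. For $\psi\in\mathcal D$ and positive definite matrices $A,B$ we define
\[
P(\psi)=4\int\nabla\psi\otimes\nabla\psi\,dx,\qquad M(\psi)=\int x\otimes x\,\psi^2dx,
\]
\[
\mathcal E_{A,B}(\psi)=\int\norm x\psi^2dx+\tr AP(\psi)+\tr BM(\psi),\qquad e(A,B)=\inf_{\mathcal D}\mathcal E_{A,B}.
\]
Up to a linear change of variables, $\mathcal E_{A,B}$ is the energy of a Schr\"odinger operator with an even convex potential of quadratic growth. It has a unique minimizer in $\mathcal D$ \cite[Theorem XIII.47]{RS}. This minimizer is even by uniqueness and log-concave by \cite[Theorem 6.1]{BL}.

Testing with the square root of the density of $W_0$, we get
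\begin{equation}
\label{eq:etest}
e(A,B)\le2a+2\tr A+\tr B.
\end{equation}
Put $\eta=a/(6n)$ and consider
\[
\Phi(A,B)=e(A,B)-4\tr A-2\tr B\qquad\text{for } A,B\succeq\eta\,\Id.
\]
As an infimum of affine functions, $\Phi$ is upper semicontinuous. By \eqref{eq:etest} it is at most $2a-2\tr A-\tr B$. Hence it attains its maximum at some pair $(A,B)$, which we fix. The maximum is at least $\Phi(\eta\Id,\eta\Id)\ge-a$. It follows that $2\tr A+\tr B\le3a$, and \eqref{eq:etest} gives $e(A,B)\le5a$. Let $\psi$ be the minimizer of $\mathcal E_{A,B}$, and let $V$ have the density $\psi^2$. Then $\E\norm V\le5a$.

Let $A',B'\succeq0$ and $t>0$, and let $\psi_t$ be the minimizer for the pair $(A+tA',B+tB')$. The maximality of $\Phi(A,B)$ means that
\[
\mathcal E_{A,B}(\psi_t)+t\big(\tr A'P(\psi_t)+\tr B'M(\psi_t)\big)\le e(A,B)+t(4\tr A'+2\tr B').
\]
Since $\mathcal E_{A,B}(\psi_t)\ge e(A,B)$, we conclude that
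\begin{equation}
\label{eq:kkt}
\tr A'P(\psi_t)+\tr B'M(\psi_t)\le4\tr A'+2\tr B'
\end{equation}
and that $\mathcal E_{A,B}(\psi_t)\to e(A,B)$ as $t\to0$. The functions $\psi_t$, $t\le 1$, are bounded in $W^{1,2}$ and have bounded second moments. Along a sequence $t\to0$ they therefore converge strongly in $L^2$ and weakly in $W^{1,2}$. By lower semicontinuity the limit minimizes $\mathcal E_{A,B}$, so it equals $\psi$, and \eqref{eq:kkt} holds for $\psi$.

As $A'$ and $B'$ are arbitrary, we have $P(\psi)\preceq4\Id$ and $M(\psi)\preceq2\Id$. In other words, $I_V(h)\le4|h|^2$ and $|h|_V^2=\langle M(\psi)^{-1}h,h\rangle\ge\frac12|h|^2$.
\end{proof}

\section{Convex Measures and the Cameron--Martin Alternative}
\label{sec:convex}

We now return to the space $X$. Since $X$ need not have well-behaved finite-rank projections, we obtain finite-dimensional vectors by conditioning.

\begin{lemma}
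\label{lem:fibre}
Let $\mu$ be a measure on $X$ and let $E\subset X$ be a finite-dimensional subspace. There are random vectors $\xi,\xi'$, each with law $\mu$, such that $U=\xi-\xi'$ takes values in $E$ and
\[
\tv(U,U+h)\le\tv(\mu,\mu_h),\qquad I_U(h)\le I_\mu(h)\qquad\text{for all }h\in E.
\]
\end{lemma}

\begin{proof}
Let $\pi:X\to X/E$ be the quotient map, and let $\mu^y$ be regular conditional measures given $\pi=y$. After a modification on a null set, every $\mu^y$ is concentrated on $\pi^{-1}(y)$. Let $\xi$ have law $\mu$ and, given $\xi$, let $\xi'$ have law $\mu^{\pi\xi}$. Then $\xi'$ has law $\mu$ and $U\in E$.

Consider the Markov kernel that sends $x$ to the law of $x-x'$ under $\mu^{\pi x}(dx')$. For $h\in E$ we have $\pi(x+h)=\pi x$, so this kernel maps $\mu$ and $\mu_h$ to the laws of $U$ and $U+h$. This gives the first inequality.

For the second, let $h\in E\cap H(\mu)$, let $f$ be a test function on $E$, and put $\tilde f(x)=\int f(x-x')\,\mu^{\pi x}(dx')$. By Lemma \ref{lem:basic}(iii) and Jensen's inequality,
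\[
\big(\E\,\p_hf(U)\big)^2=\Big(\int_X\p_h\tilde f\,d\mu\Big)^2\le I_\mu(h)\int_X\tilde f^2d\mu\le I_\mu(h)\,\E f(U)^2.\qedhere
\]
\end{proof}

A small overlap can be amplified by summing independent copies. This is the coupling argument of Mineka \cite{Mineka}, which we include for completeness.

\begin{lemma}
\label{lem:mineka}
Let $\sigma$ be a measure with $(\sigma\wedge\sigma_h)(X)\ge\eta>0$. Then
\[
\tv\big(\sigma^{*N},(\sigma^{*N})_h\big)\le(N\eta)^{-1/2}\qquad\text{for all }N\ge1.
\]
\end{lemma}

\begin{proof}
Choose a non-negative measure $\tau\le\sigma\wedge\sigma_h$ of mass $\eta$. Then
\[
\sigma\ge\tfrac12(\tau+\tau_{-h})=\tau_{-h}*b,\qquad\text{where } b=\tfrac12(\delta_0+\delta_h).
\]
Hence $\sigma^{*N}$ is a mixture of measures that have $b^{*j}$ as a convolution factor, where $j$ is binomial with parameters $N$ and $\eta$. The distance between $b^{*j}$ and its translate by $h$ is at most $2^{-j}\binom j{\lfloor j/2\rfloor}\le(j+1)^{-1/2}$. The claim follows from Jensen's inequality, since $\E(j+1)^{-1}\le(N\eta)^{-1}$.
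\end{proof}

We can now prove our first main result.

\begin{theorem}
\label{thm:convex}
For every measure $\mu$ on $X$ there is a symmetric convex measure $\nu$ on $X$, with full support, such that
\[
S(\mu)\subset S(\nu)=Q(\nu)=H(\nu)=R(\nu).
\]
Moreover, $|h|_\nu^2\le I_\nu(h)\le10\,|h|_\nu^2$ for all $h\in R(\nu)$.
\end{theorem}

\begin{proof}
Convolving $\mu$ with a non-degenerate Gaussian measure only enlarges $S(\mu)$. Hence we may assume that $S(\mu)$ is dense in $X$.

\emph{Step 1: a compact gauge.} Choose compact sets $K_j$ with $\mu(K_j)\to1$, and numbers $c_j>0$ such that $c_jK_j$ lies in the ball of radius $1/j$ about the origin. The closed absolutely convex hull $K$ of $\bigcup_jc_jK_j$ is compact. Its gauge $\norm\cdot_K$ is a norm on $X_K=\spn K$, and $\norm\cdot\le\norm\cdot_K$. We have $\mu(X_K)=1$, and therefore $S(\mu)\subset X_K$. Passing to an equivalent measure does not change $S(\mu)$, so we may also assume that
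\[
b=\int_X\norm x_K\,d\mu<\infty.
\]

\emph{Step 2: finite-dimensional measures.} For $m\ge1$ put
\[
S_m=\{h\;|\;(\mu\wedge\mu_h)(X)\ge1/m\},\qquad N_m=10^{10}m,\qquad a_m=\frac{2^{-m}}{2(b+1)N_m},
\]
and let $D=\bigcup_ma_mS_m$. Every element of $S(\mu)$ is a positive multiple of an element of $D$. Choose a sequence $(h_i)$ in $D$ that is dense in $D$ for the norm of $X$, with $h_1\neq0$. Write $h_i=a_{m_i}k_i$ with $k_i\in S_{m_i}$, and put $E_n=\spn\{h_1,\dots,h_n\}\subset X_K$.

Fix $n$ and let $U$ be given by Lemma \ref{lem:fibre} for $E=E_n$. Then $\E\norm U_K\le2b$. Let $Z^{(m)}$, $m\ge1$, be independent, where $Z^{(m)}$ is a sum of $N_m$ independent copies of $U$. By Lemmas \ref{lem:fibre} and \ref{lem:mineka},
\[
\tv\big(Z^{(m_i)},Z^{(m_i)}+k_i\big)\le10^{-5}\qquad\text{for }i\le n.
\]
Consequently, the vector $Z=\sum_{m\in\{m_1,\dots,m_n\}}a_mZ^{(m)}$ in $E_n$ satisfies $\E\norm Z_K\le1$ and $\tv(Z,Z+h_i)\le10^{-5}$ for $i\le n$.

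Apply Proposition \ref{prop:smooth} and then Proposition \ref{prop:ground} in the space $(E_n,\norm\cdot_K)$. We obtain a symmetric convex measure $\nu_n$ on $E_n$ such that
\begin{equation}
\label{eq:nun}
\int_X\norm x_Kd\nu_n\le5,\qquad I_{\nu_n}(h_i)\le4,\qquad I_{\nu_n}(\Sigma_{\nu_n}\ell)\le8\int_X\ell^2d\nu_n
\end{equation}
for all $i\le n$ and $\ell\in X^*$.

\emph{Step 3: the limit.} Since $K$ is compact, the first bound in \eqref{eq:nun} shows that $(\nu_n)$ is tight. A subsequence converges weakly to a symmetric convex measure $\lambda$. By \eqref{eq:borell} the fourth moments of $\nu_n$ are bounded. Along the subsequence we therefore have
\[
\int_X\ell^2d\nu_n\to\int_X\ell^2d\lambda\qquad\text{and}\qquad\Sigma_{\nu_n}\ell\to\Sigma_\lambda\ell\quad\text{in }X.
\]
Lemma \ref{lem:basic}(ii) gives $I_\lambda(h_i)\le4$ for all $i$, and $I_\lambda(\Sigma_\lambda\ell)\le8|\Sigma_\lambda\ell|_\lambda^2$ for all $\ell\in X^*$. By density and another application of the same lemma,
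\[
I_\lambda(h)\le4\quad\text{for }h\in D,\qquad I_\lambda(h)\le8|h|_\lambda^2\quad\text{for }h\in R(\lambda).
\]
Together with Lemma \ref{lem:basic}(iv), this shows that $S(\mu)\subset H(\lambda)=R(\lambda)$.

\emph{Step 4: quasi-invariance.} Let $(e_i)$ be an orthonormal basis of $R(\lambda)$. It is bounded in $X$, so the series $\sum_i2^{-i}g_ie_i$ converges almost surely. Let $\gamma$ be its law and put $\nu=\lambda*\gamma$. This measure is symmetric and convex. Since $\sum_i\ell(e_i)^2=\int\ell^2d\lambda$, we have
\[
\int_X\ell^2d\lambda\le\int_X\ell^2d\nu\le\frac54\int_X\ell^2d\lambda .
\]
Hence $R(\nu)=R(\lambda)$, and on this space $I_\nu(h)\le I_\lambda(h)\le8|h|_\lambda^2\le10|h|_\nu^2$. By Lemma \ref{lem:basic}(iv) we get $H(\nu)=R(\nu)$, the stated inequalities, and $S(\nu)\subset R(\nu)$.

If $k$ is a finite linear combination of the $e_i$, then $\gamma_k$ is equivalent to $\gamma$, and so $\nu_k$ is equivalent to $\nu$. Such vectors are dense in $R(\nu)$, and Lemma \ref{lem:basic}(iii) gives
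\[
\tv(\nu_h,\nu_k)\le\tfrac12\sqrt{10}\,|h-k|_\nu\qquad\text{for }h\in R(\nu).
\]
Thus $\nu_h$ is a limit in variation of measures that are absolutely continuous with respect to $\nu$, and it has the same property. Applying this also to $-h$, we see that $R(\nu)\subset Q(\nu)\subset S(\nu)$. Finally, the support of $\nu$ is invariant under the dense subspace $Q(\nu)$, so it equals $X$.
\end{proof}

\begin{corollary}
\label{cor:equiv}
For a set $L\subset X$ the following claims are equivalent:
\begin{itemize}
\item[(i)] $L$ is admissible,
\item[(ii)] $L\subset S(\mu)$ for some measure $\mu$,
\item[(iii)] some measure is Fomin differentiable along every $h\in L$,
\item[(iv)] $L\subset H(\mu)$ for some measure $\mu$.
\end{itemize}
\end{corollary}

\begin{proof}
Clearly (i) implies (ii), and (iv) implies (iii). If (ii) or (iii) holds, then every $h\in L$ has a non-zero multiple in $S(\mu)$; in the second case this follows from Lemma \ref{lem:basic}(iii). Since $R(\nu)$ is a linear space, Theorem \ref{thm:convex} gives (i) and (iv).
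\end{proof}

To turn this into a criterion that refers only to second moments, we need the following result. It combines \cite[Theorem 5.1]{Braz} with the universal bound \cite[Theorem 1.1]{BKL} for the Poincar\'e constant of an isotropic log-concave measure. We state it in affinely invariant form.

\begin{proposition}[\cite{Braz,BKL}]
\label{prop:braz}
There is a universal constant $C$ with the following property. For every centered random vector $Z$ in $\R^n$ with a log-concave density there is a random vector $V$ such that $\E\phi(V)\le\E\phi(Z)$ for all convex functions $\phi$, and $I_V(h)\le C|h|_Z^2$ for all $h\in\R^n$.
\end{proposition}

\begin{theorem}
\label{thm:criterion}
A set $L\subset X$ is admissible if and only if $L\subset R(\nu)$ for some symmetric convex measure $\nu$ on $X$.
\end{theorem}

\begin{proof}
Necessity is contained in Theorem \ref{thm:convex}. For sufficiency, let $Z$ have a symmetric convex law $\nu$. Embed $X$ isometrically into $C[0,1]$, and let $\Pi_n$ be the partial sum projections of the Faber--Schauder basis. They commute, have norm one and converge pointwise to the identity.

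The vector $Z_n=\Pi_nZ$ has an even log-concave density on the linear span of its support, which is $R(Z_n)$. Let $V_n$ be given by Proposition \ref{prop:braz} in this space. For $h\in R(\nu)$ the definition of the norms gives $|\Pi_nh|_{Z_n}\le|h|_\nu$, and hence
\[
I_{V_n}(\Pi_nh)\le C|h|_\nu^2 .
\]
Moreover, $\E\norm{V_n}\le\E\norm Z$ and
\[
\E\norm{V_n-\Pi_jV_n}\le\E\norm{\Pi_n(Z-\Pi_jZ)}\le\E\norm{Z-\Pi_jZ},
\]
which tends to zero as $j\to\infty$, uniformly in $n$. Therefore the laws of $V_n$ are tight \cite[Lemma 2.2]{LT}. Let $\mu$ be a weak limit point. The distance to $X$ is a convex function, so
\[
\int\dist(x,X)\,\mu(dx)\le\limsup_n\E\dist(Z_n,X)=0 .
\]
Thus $\mu$ is a measure on $X$. Lemma \ref{lem:basic}(ii) gives $R(\nu)\subset H(\mu)$, and Corollary \ref{cor:equiv} completes the proof.
\end{proof}

\section{Gaussian Measures and Cotype}
\label{sec:cotype}

Next we ask when the convex measure of Theorem \ref{thm:convex} can be taken Gaussian. In Lemma \ref{lem:contraction} and Proposition \ref{prop:CR}, $\norm\cdot$ is a norm on $\R^n$ of cotype $q$ with constant $C_q$, and
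\[
M=48\lceil q\rceil C_q^{3/2}.
\]
For diagonal matrices, the following lemma is essentially the estimate behind the Maurey--Pisier comparison of Gaussian and Rademacher sums \cite{MP}, \cite[Proposition 9.14]{LT}. That argument uses disjoint events. Non-commuting projections cannot be made disjoint, and we use a moment bound and an absorption argument instead.

\begin{lemma}
\label{lem:contraction}
Let $0<\epsilon\le1$, and let $J$ be a random symmetric matrix, independent of $G$, with $0\preceq J\preceq\Id$ and $\E J\preceq\epsilon\,\Id$. Then
\[
\E\norm{JG}\le M\epsilon^{1/q}\,\E\norm G .
\]
\end{lemma}

\begin{proof}
We have $J=\int_0^1\mathbf 1_{(t,1]}(J)\,dt$. By Jensen's inequality it is enough to treat random orthogonal projections. Let $M_0$ be the least constant such that
\begin{equation}
\label{eq:M0}
\E\norm{PG}\le M_0\,\epsilon^{1/q}\,\E\norm G
\end{equation}
for all $\epsilon\in(0,1]$ and all random orthogonal projections $P$ with $\E P\preceq\epsilon\Id$. It is finite, because $\E|PG|\le\sqrt{n\epsilon}$ and $q\ge2$.

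Fix such a pair $\epsilon$, $P$. Let $m=\lfloor1/\epsilon\rfloor$, let $P_1,\dots,P_m$ be independent copies of $P$, defined on a product space $\Omega^m$, and put $T=P_1+\dots+P_m$. Given the projections, $\sum_j\varepsilon_jP_jG_j$ is Gaussian with covariance $T$. Jensen's inequality and the cotype inequality yield
\begin{equation}
\label{eq:cotype}
m^{1/q}\,\E\norm{PG}\le\E\Big(\sum_j\norm{P_jG_j}^q\Big)^{1/q}\le C_q\,\E\|T^{1/2}G\| .
\end{equation}

We claim that
\begin{equation}
\label{eq:moments}
\E T^{2k}\preceq(4k)^{2k}\,\Id\qquad\text{for all }k\ge1.
\end{equation}
Let $\mathcal H=L^2(\Omega^m;\R^n)$, and let $\E_j$ denote integration in the $j$th coordinate. Let $\mathcal H_d$ be the closed span of the functions that depend on at most $d$ coordinates. The Hoeffding decomposition gives $\sum_j\norm{f-\E_jf}_{\mathcal H}^2\le d\norm f_{\mathcal H}^2$ for $f\in\mathcal H_d$. Since $\E_jf$ is independent of $P_j$, we also have $\norm{P_j\E_jf}_{\mathcal H}^2\le\epsilon\norm f_{\mathcal H}^2$. Hence, for $f\in\mathcal H_d$,
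\begin{align*}
\langle f,Tf\rangle_{\mathcal H}=\sum_j\norm{P_jf}_{\mathcal H}^2
&\le2\sum_j\big(\norm{P_j\E_jf}_{\mathcal H}^2+\norm{f-\E_jf}_{\mathcal H}^2\big)\\
&\le2(1+d)\norm f_{\mathcal H}^2 .
\end{align*}
Thus the compression of the non-negative operator $T$ to $\mathcal H_d$ has norm at most $2(d+1)$. For a constant vector $v$, both $T^{d-1}v$ and $T^dv$ lie in $\mathcal H_d$. By induction,
\[
\|T^kv\|_{\mathcal H}\le2^k(k+1)!\,|v|\le(4k)^k|v|,
\]
which is \eqref{eq:moments}.

Now take $k=\lceil q\rceil$, and let $Q_s=\mathbf 1_{(s,\infty)}(T)$ for $s\ge4k$. By \eqref{eq:moments} we have $\E Q_s\preceq(4k/s)^{2k}\Id$. Applying \eqref{eq:M0} to $Q_s$, we obtain
\[
\E\norm{Q_sG}\le M_0(4k/s)^2\,\E\norm G .
\]
Put $s=144k^2C_q$. The spectral theorem gives
\[
T\preceq s\,\Id+\sum_{j\ge0}2^{j+1}s\,Q_{2^js},
\]
where the sum has finitely many non-zero terms. Using (G1) conditionally on $T$, and then the triangle inequality, we get
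\[
\frac{\E\|T^{1/2}G\|}{\E\norm G}\le\sqrt s+M_0\sum_{j\ge0}(2^{j+1}s)^{1/2}\Big(\frac{4k}{2^js}\Big)^2\le\sqrt s+36k^2s^{-3/2}M_0 .
\]
Insert this in \eqref{eq:cotype}, note that $\epsilon^{-1/q}\le2m^{1/q}$, and take the supremum over $\epsilon$ and $P$. We arrive at
\[
M_0\le2C_q\sqrt s+72C_qk^2s^{-3/2}M_0\le2C_q\sqrt s+\tfrac12M_0 .
\]
Hence $M_0\le4C_q\sqrt s=M$.
\end{proof}

We apply the lemma to the Jacobian of a logarithmic gradient. Log-concavity is what keeps this matrix between $0$ and $\Id$.

\begin{proposition}
\label{prop:CR}
Let $V$ be a log-concave vector in $\R^n$ with $I_V(h)\le|h|^2$ for all $h$. Then
\[
\E\norm G\le4(\pi M)^{q/2}\,\E\norm V .
\]
\end{proposition}

\begin{proof}
Put $r=(\pi M)^{q/2}$ and $Y=rV+G$. The density $p$ of $Y$ is smooth, positive and log-concave. Let $m(y)=\E[rV\,|\,Y=y]$. Differentiation under the integral sign gives
\begin{align*}
T(y)&:=-\nabla\log p(y)=y-m(y),\\
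J(y)&:=DT(y)=\Id-{\rm Cov}(rV\,|\,Y=y).
\end{align*}
The second formula shows that $J\preceq\Id$, and log-concavity gives $J\succeq0$. Moreover,
\[
\E\langle J(Y)h,h\rangle=\int\Big(\frac{(\p_hp)^2}p-\p_h^2p\Big)dx=I_Y(h)\le r^{-2}|h|^2 .
\]
We use (G2) for the map $x\mapsto T(rv+x)$, average over $v=V$, and apply Lemma \ref{lem:contraction}. This yields
\[
\E\big\|T(Y)-\E[T(Y)\,|\,V]\big\|\le\frac\pi2\,\E\norm{J(Y)G'}\le\frac\pi2Mr^{-2/q}\,\E\norm G=\frac12\,\E\norm G .
\]
On the other hand, $T(Y)=rV+G-m(Y)$, so that
\[
T(Y)-\E[T(Y)\,|\,V]=G-m(Y)+\E[m(Y)\,|\,V].
\]
Each of the last two terms has mean norm at most $r\,\E\norm V$. We conclude that $\E\norm G\le\frac12\E\norm G+2r\,\E\norm V$.
\end{proof}

By Proposition \ref{prop:ground}, the assumption of log-concavity can be dropped. This leads to the Cram\'er--Rao inequality announced in the introduction.

\begin{theorem}
\label{thm:CR}
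Let $X$ have cotype $q$ with constant $C_q$, and let $\mu$ be a measure on $X$ with $\int\norm x\,d\mu<\infty$. Then $H(\mu)$, with the norm $I_\mu^{1/2}$, is the Cameron--Martin space of a centered Gaussian measure $\gamma$ on $X$, and
\[
\int_X\norm x\,d\gamma\le C\int_X\norm x\,d\mu,\qquad C=80\big(48\pi\lceil q\rceil C_q^{3/2}\big)^{q/2}.
\]
\end{theorem}

\begin{proof}
Put $b=\int\norm x\,d\mu$. Let $e_1,\dots,e_k\in H(\mu)$ be orthonormal for the form $I_\mu$, and let $E$ be their span, with the Euclidean structure given by $I_\mu$. Lemma \ref{lem:fibre} provides a vector $U$ in $E$ with $\E\norm U\le2b$ and $I_U\le I_\mu$ on $E$. Proposition \ref{prop:ground} then provides a log-concave vector $V$ in $E$ with $\E\norm V\le10b$ and $I_V\le4I_\mu$ on $E$. Applying Proposition \ref{prop:CR} to $2V$, we get
\begin{equation}
\label{eq:gsum}
\E\Big\|\sum_{i\le k}g_ie_i\Big\|\le Cb .
\end{equation}

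The case $k=1$ shows that $H(\mu)$ is continuously embedded in $X$. It is then complete by Lemma \ref{lem:basic}(ii). It is separable because $h\mapsto\beta_h$ is an isometry into $L^2(\mu)$. Let $(e_i)$ be an orthonormal basis. By \eqref{eq:gsum} and (G3), the series $\sum_ig_ie_i$ converges almost surely. Let $\gamma$ be its law. Then $\int\ell^2d\gamma=\sum_i\ell(e_i)^2$ is the squared norm of $\ell$ in the dual of $H(\mu)$, so that $R(\gamma)=H(\mu)$ isometrically. The stated bound follows from \eqref{eq:gsum} and Fatou's lemma.
\end{proof}

We are ready for the second main result.

\begin{theorem}
\label{thm:cotype}
For a separable Banach space $X$ the following claims are equivalent:
\begin{itemize}
\item[(i)] $X$ has finite cotype,
\item[(ii)] for every measure $\mu$ on $X$ there is a centered Gaussian measure $\gamma$ on $X$ such that $\mu_h$ and $\mu$ are mutually singular for all $h\notin R(\gamma)$,
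\item[(iii)] every admissible subspace of $X$ is contained in the Cameron--Martin space of a centered Gaussian measure on $X$.
\end{itemize}
\end{theorem}

\begin{proof}
Assume (i), and let $\nu$ be the convex measure associated with $\mu$ in Theorem \ref{thm:convex}. It has a finite first moment, so Theorem \ref{thm:CR} gives a Gaussian measure $\gamma$ with $S(\mu)\subset H(\nu)=R(\gamma)$. This is (ii). Clearly (ii) implies (iii). The remaining implication is Proposition \ref{prop:cubes} below.
\end{proof}

\begin{remark}
By Example \ref{ex:gauss}, the converse of the inclusion in (iii) is always true: every subset of a Cameron--Martin space is admissible. In a space of finite cotype, the admissible sets are therefore exactly the subsets of Cameron--Martin spaces. This is the form that Xia's theorem takes in Banach spaces.
\end{remark}

\section{Example 1: Spaces containing cubes}
\label{sec:cubes}

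Suppose that $X$ does not have finite cotype, as is the case for $c_0$ and $C[0,1]$. By the Maurey--Pisier theorem \cite{MP}, for every $N$ there are $x_1,\dots,x_N\in X$ such that
\begin{equation}
\label{eq:cube}
\frac12\max_i|a_i|\le\Big\|\sum_ia_ix_i\Big\|\le\max_i|a_i|\qquad\text{for all }a\in\R^N.
\end{equation}
In such a space bounded coefficients are much cheaper than Gaussian ones. We exploit this with the cosine-squared density, which is also the starting point of the construction in \cite{GFL}.

\begin{proposition}
\label{prop:cubes}
If $X$ does not have finite cotype, then it has an admissible subspace that is not contained in the Cameron--Martin space of any Gaussian measure on $X$.
\end{proposition}

\begin{proof}
Choose $N_k$ with $\E\max_{i\le N_k}|g_i|\ge4^k$, and vectors $x_{k,i}$, $i\le N_k$, that satisfy \eqref{eq:cube} for each $k\ge1$. Let $\xi_{k,i}$ be independent with the density $\cos^2(\pi t/2)$ on $[-1,1]$, whose Fisher information is $\pi^2$. Define
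\[
Z=\sum_k2^{-k}\sum_i\xi_{k,i}x_{k,i},\qquad Ta=\sum_k2^{-k}\sum_ia_{k,i}x_{k,i}\quad\text{for }a\in\ell^2.
\]
Then $\norm Z\le1$ and $\norm{Ta}\le|a|$. The logarithmic derivatives of the variables $\xi_{k,i}$ are independent and centered. Integration by parts in each of them gives $I_Z(Ta)\le\pi^2|a|^2$ for finitely supported $a$. By Lemma \ref{lem:basic}(ii) the same holds for all $a\in\ell^2$. Hence $T\ell^2$ is admissible by Corollary \ref{cor:equiv}.

Suppose that $T\ell^2\subset R(\gamma)$ for a centered Gaussian measure $\gamma$. By the closed graph theorem, $|Ta|_\gamma\le c|a|$ for some constant $c$. It follows that
\[
\sum_i\ell(2^{-k}x_{k,i})^2\le c^2\int_X\ell^2d\gamma\qquad\text{for all }k\text{ and }\ell\in X^*.
\]
Now \eqref{eq:cube} and (G1) give
\[
2^{k-1}\le\E\Big\|\sum_i2^{-k}g_ix_{k,i}\Big\|\le c\int_X\norm x\,d\gamma
\]
for every $k$, which is impossible.
\end{proof}

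\section{Example 2: The trace class}
\label{sec:trace}

Let $X$ be the space of trace class operators on real $\ell^2$. It has cotype 2 \cite{TJ}, but it does not have type 2. Split $\ell^2$ into orthogonal blocks of dimension $n_k=2^k$, $k\ge1$. For $\alpha>1/2$ consider the Hilbert space of block diagonal operators
\[
H_\alpha=\Big\{\bigoplus_kn_k^{-\alpha}Y_k\;\Big|\;Y_k\in\R^{n_k\times n_k},\ \sum_k\norm{Y_k}_{\rm HS}^2<\infty\Big\},
\]
with the square root of the last sum as its norm. The trace norm of $Y_k$ is at most $n_k^{1/2}\norm{Y_k}_{\rm HS}$, so the inclusion $j:H_\alpha\to X$ is continuous. Recall that $j^*$ is absolutely summing if
\[
\sum_i\norm{j^*\ell_i}\le C\sup_{\norm x\le1}\sum_i|\ell_i(x)|
\]
for some $C$ and all finite families $\ell_i\in X^*$.

\begin{proposition}
\label{prop:trace}
The subspace $H_\alpha$ is admissible if and only if $\alpha>3/2$. On the other hand, for every $\alpha>1$ the operator $j^*$ is absolutely summing, and $H_\alpha=R(\mu)$ for a symmetric measure $\mu$ with bounded support.
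\end{proposition}

\begin{proof}
Let $\Gamma_k$ be independent $n_k\times n_k$ matrices with independent standard Gaussian entries. It is well known that the mean trace norm of $\Gamma_k$ is of order $n_k^{3/2}$. If $\alpha>3/2$, then $\bigoplus_kn_k^{-\alpha}\Gamma_k$ is a Gaussian vector in $X$ with Cameron--Martin space $H_\alpha$.

Conversely, let $H_\alpha$ be admissible. By Theorem \ref{thm:cotype} it is contained in $R(\gamma)$ for a Gaussian measure $\gamma$. As in the proof of Proposition \ref{prop:cubes}, the closed graph theorem and (G1) show that the mean norms of $\bigoplus_{k\le K}n_k^{-\alpha}\Gamma_k$ are bounded in $K$. The trace norm is additive over blocks, so $\sum_kn_k^{3/2-\alpha}<\infty$ and $\alpha>3/2$.

Now let $\alpha>1$. Let $u_k,v_k$ be independent and uniform on $\{-1,1\}^{n_k}$, and let $\mu$ be the law of
\[
Z=\bigoplus_kn_k^{-\alpha}\,u_k\otimes v_k .
\]
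Then $\norm Z=\sum_kn_k^{1-\alpha}<\infty$. The entries of the matrices $u_k\otimes v_k$ are orthonormal random variables. Hence $\E\ell(Z)^2=\norm{j^*\ell}^2$ and $R(\mu)=H_\alpha$. Since $\ell(Z)$ is a Rademacher chaos of degree two, its $L^1$ and $L^2$ norms are comparable \cite[Section 3.2]{LT}. Therefore
\[
\sum_i\norm{j^*\ell_i}\le C\,\E\sum_i|\ell_i(Z)|,
\]
and $j^*$ is absolutely summing because $Z$ is bounded.
\end{proof}

For $1<\alpha\le3/2$, the space $H_\alpha$ thus satisfies the necessary condition of \cite{Takahashi}, but it admits no quasi-invariant measure. The summing criterion is therefore not valid in the class of spaces of cotype 2. The same example shows that convexity cannot be omitted from Theorem \ref{thm:criterion}.

\section{Discussion and Conclusions}

We have determined which families of translations can leave a measure on a separable Banach space quasi-invariant. Convex measures play the role that Gaussian measures play in Hilbert space: they account for all non-singular translations, and they can be chosen to obey the Cameron--Martin alternative. Gaussian measures retain this role exactly in spaces of finite cotype. The link between the two statements is Fisher information, which can be recovered from a mere overlap of translates at a cost independent of the dimension.

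Several questions remain. First, the constant in Theorem \ref{thm:CR} grows very quickly with $q$, and we have made no attempt to optimize it. The proof of Proposition \ref{prop:cubes} shows that no bound uniform over all Banach spaces is possible. It would be interesting to find the correct dependence on $q$ and $C_q$.

Second, the measure in Theorem \ref{thm:convex} is obtained by compactness and is not explicit. In a space of finite cotype, and also in the example of Section \ref{sec:cubes}, a random series with independent coefficients does the job. Is every admissible set contained in $Q(\mu)$ for the law $\mu$ of such a series?

Finally, our construction changes the measure, and $\nu$ may well be singular to $\mu$. Accordingly, we describe the sets that are contained in some $S(\mu)$, but not the sets $S(\mu)$ themselves. Their finer structure inside the Hilbert space $R(\nu)$ is a separate problem.

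\end{document}
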